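\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Global Solutions of the Dynamical Wave Equation]{Global Solutions of the
Dynamical Wave Equation from a Single Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\kr}[2]{\mathopen{<}#1\,|\,#2\mathclose{>}}
\newcommand{\spin}[2]{\mathopen{\prec}#1\,|\,#2\mathclose{\succ}}
\newcommand{\scal}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\newcommand{\Lloc}{L^2_{\mathrm{loc,t}}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\tc}{\mathrm{tc}}
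\newcommand{\Vsc}{V_{\mathrm{sc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Finster, Kamran and Oppio on the Cauchy
problem for the dynamical wave equation of a causal fermion system. Global weak
solutions are obtained by one application of the Fr\'echet-Riesz theorem, in an
$L^2$-space whose weight is read off from the inhomogeneity. No limit of time
strips is taken, no local solutions are glued, and the shielding hypothesis is not
needed. The exact sequence for the causal fundamental solution is reduced to a
statement on two subspaces of a vector space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A {\em causal fermion system} encodes spacetime and matter in a measure~$\rho$ on a
set of linear operators (see Section~\ref{secprelim} or the textbook~\cite{intro}).
Spacetime~$M$ is the support of~$\rho$ and need not be smooth. The role of the Dirac
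equation is played by the {\em dynamical wave equation}
\begin{equation} \label{dwe}
(Q\psi)(x) := \int_M Q^{\mathrm{dyn}}(x,y)\, \psi(y)\: d\rho(y) = w(x) \:,
\end{equation}
derived by Finster, Kamran and Oppio in~\cite{FKO}. Their main analytic result is
the solution of its Cauchy problem: strong solutions are unique, weak solutions
exist in time strips and globally, and the resulting Green's operators fit into an
exact sequence. Our aim is to prove this result in a simpler way.

The difficulty lies in passing from time strips to all of spacetime. The
operator~$Q$ is nonlocal, and the test functions need be neither dense nor stable
under cutoffs. Weak solutions are therefore not unique, and solutions in overlapping
strips need not match. In~\cite{FKO}, as in~\cite{DF, DFO}, this is handled by an
extra hypothesis, called {\em shielding}, which forces the solutions in growing
strips to stabilize. The simplest alternative we know of is due to Finster and
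Kraus~\cite{FK} and concerns the linearized field equations. They do without
shielding, and without global foliations, by cutting off a local solution, adjusting
the test space, solving again for the error and summing the resulting series.
A construction in a fixed strip, based instead on the positivity of second
variations, is given in~\cite{FF}.

Our observation is that, in the setting of~\cite{FKO}, this passage can be skipped.
For a test function~$\phi$, the energy estimate bounds the norm~$\|\phi\|_t$ on the
surface layer at time~$t$ by an integral of~$\|Q\phi\|_s$ over later times.
Pairing with~$w$ and exchanging the time integrals gives
\[ \big| \kr{\phi}{w} \big| \leq \int W(s)\, \|Q\phi\|_s\: ds \:, \]
where~$W(s)$ involves~$w$ only up to time~$s$. If~$w$ vanishes in the distant past,
then so does~$W$, and~$W$ is locally bounded however fast~$w$ grows. Hence
$Q\phi \mapsto \kr{w}{\phi}$ is a bounded functional on a weighted $L^2$-space on all
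of spacetime. The vector representing it yields the global solution, and the
vanishing of the weight in the past makes this solution retarded.

In this way, Theorem~\ref{thmmain} gives the uniqueness statement
of~\cite[Corollary~6.10]{FKO}, the existence theorem~\cite[Theorem~6.13]{FKO} with a
smaller constant, and the global solvability of~\cite[Proposition~6.15]{FKO} without
shielding (numbers refer to the arXiv version). Theorem~\ref{thmexact} gives the
exact sequence of~\cite[Theorem~6.19]{FKO} for every choice of Green's operators.

The tools are classical. The energy estimate is that of~\cite{FKO} with a
time-dependent constant, and we prove it below. Existence by duality goes back to
Friedrichs~\cite{friedrichs}; for the form with an $L^1$-norm in time
see~\cite[Section~23.1]{hormander3}. Adapting a weight to the right side is
H\"ormander's device for the $\overline{\partial}$-equation
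\cite[Section~4.2]{hormanderscv}, and exponential weights are a standard tool for
evolution equations with memory~\cite{KPSTW}. The exact sequence is modelled
on~\cite[Theorem~3.4.7]{BGP}.

Section~\ref{secprelim} fixes the setting. The Cauchy problem is solved in
Section~\ref{seccauchy}, and Section~\ref{secgreen} treats Green's operators.
Appendix~\ref{appshield}, on which nothing else depends, shows that in the shielded
case the particular Green's operators of~\cite{FKO} are among ours.

\section{Preliminaries} \label{secprelim}
We collect the standing assumptions, which are those of~\cite[Section~6.2]{FKO}.

\subsection{Spacetime and Wave Functions}
Only the following structures of the causal fermion system enter. Spacetime~$M$ is a
topological space, and~$\rho$ is a $\sigma$-finite Borel measure which is finite on
compact sets. Each~$x \in M$ carries a finite-dimensional spin space~$S_x$ with an
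indefinite inner product~$\spin{.}{.}$ and a scalar product~$\scal{.}{.}$ with
norm~$|.|$. They are related by
\[ \scal{\chi}{\xi} = \spin{\chi}{\E \xi} \:, \]
where the {\em Euclidean sign operator}~$\E$ is an involution, symmetric for both
products. In particular, $|\spin{\chi}{\xi}| \leq |\chi|\,|\xi|$.
A {\em wave function} is a measurable section $x \mapsto \psi(x) \in S_x$.
The Krein inner product is
\[ \kr{\phi}{\psi} := \int_M \spin{\phi}{\psi}\: d\rho \:. \]
All inner products are linear in the second argument.

\subsection{Global Foliations and Time Strips}
A {\em global foliation} is a family of continuous
functions~$\eta_t : M \rightarrow [0,1]$, smooth in~$t \in \R$,
with~$\theta_t := \partial_t \eta_t \geq 0$. For every~$x$, the value~$\eta_t(x)$
increases from zero to one. Moreover, the surface layers have finite thickness: for
every~$t$ there are~$t_- < t < t_+$ with\footnote{Equivalently, $0<\eta_t(x)<1$
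implies~$\eta_{t_-}(x)=0$ and~$\eta_{t_+}(x)=1$. In~\cite[Definition~6.4\,(iii)]{FKO}
the premise is printed as~$\eta_t(x) \neq 0$. Our condition is weaker, and it is the
one used there.}
\begin{equation} \label{thick}
\eta_{t_-}\, (1-\eta_t) = 0 = \eta_t\, (1-\eta_{t_+}) \:.
\end{equation}
For an interval~$I=[a,b]$ or~$I=[a,\infty)$ we set, with~$\eta_\infty := 1$,
\[ \eta_I := \eta_b - \eta_a = \int_I \theta_t\: dt \:, \qquad
L_I := \{ \eta_I > 0 \} \:, \qquad \kr{\phi}{\psi}_I := \kr{\phi}{\eta_I \psi} \:. \]
If~$I$ is compact, $L_I$ is called a {\em time strip}. The time strips are open and
exhaust~$M$, so every compact set lies in one of them. By~\eqref{thick},
\begin{equation} \label{strip}
\eta_{[a_-,b_+]} = 1 \quad \text{and} \quad \theta_t = 0 \;\text{ for }
t \notin [a_-, b_+] \qquad \text{on~$L_{[a,b]}$} \:.
\end{equation}
We write~$L^2(I)$ for the wave functions in~$L^2(\eta_I\, d\rho)$, so that
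\[ \|\psi\|_{L^2(I)}^2 = \int_I \|\psi\|_t^2\: dt \qquad \text{with} \qquad
\|\psi\|_t^2 := \int_M |\psi|^2\, \theta_t\: d\rho \:. \]
The space~$L^2_{\mathrm{loc}}(I)$ consists of the wave functions which lie
in~$L^2(J)$ for all compact~$J \subset I$, and~$\Lloc$ of those which do so for all
compact~$J \subset \R$. A wave function~$\psi \in \Lloc$ is {\em past compact}
if~$\eta_a \psi=0$ for some~$a \in \R$, {\em future compact} if~$\eta_b \psi=\psi$
for some~$b \in \R$, and {\em timelike compact} if both hold. The corresponding
spaces are~$L^2_\pc$, $L^2_\fc$ and~$L^2_\tc$. By~\eqref{strip}, $L^2_\tc$ consists
of the square integrable wave functions which vanish outside a time strip. Thus the
Krein inner product pairs~$L^2_\tc$ with~$\Lloc$.

\subsection{The Wave Operator and the Hyperbolicity Condition}
The operator~$Q$ in~\eqref{dwe} maps~$\Lloc$ to itself. It has {\em finite time
range}~$r$, meaning that~$Q^{\mathrm{dyn}}(x,y)=0$ if~$x \in \supp \theta_s$,
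$y \in \supp \theta_t$ and~$|s-t|>r$. Consequently,
\begin{equation} \label{range}
\eta_a \psi = 0 \;\Rightarrow\; \eta_{a-r}\, Q\psi = 0 \:, \qquad
\eta_b \psi = \psi \;\Rightarrow\; \eta_{b+r}\, Q\psi = Q\psi \:,
\end{equation}
so that~$Q$ preserves~$L^2_\pc$, $L^2_\fc$ and~$L^2_\tc$. Next, $Q$ is
{\em symmetric},
\[ \kr{Q\phi}{\psi} = \kr{\phi}{Q\psi} \qquad
\text{for~$\phi \in L^2_\tc$ and~$\psi \in \Lloc$} \:. \]
The softened surface layer integral of~\cite{FKO} can be written with a commutator,
\begin{equation} \label{osi}
\langle \psi | \phi \rangle^t := -2i\, \kr{\psi}{[\eta_t, Q]\, \phi} \:, \qquad
[\eta_t,Q] = \eta_t\, Q\, (1-\eta_t) - (1-\eta_t)\, Q\, \eta_t \:.
\end{equation}
By~\eqref{thick} and~\eqref{range}, this commutator maps~$\Lloc$ to~$L^2_\tc$.
We call~$E_\psi(t) := \langle \psi | \psi \rangle^t$ the {\em energy} of~$\psi$.

Finally, we are given a vector space~$V \subset \Lloc$ of continuous wave functions
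(denoted by~$C^{\mathrm{vary}}_{\mathrm{loc,t}}$ in~\cite{FKO}). Its elements with
compact support form the test space~$V_0$, and those with compact support in every
time strip form~$\Vsc$. Thus~$V_0 = \Vsc \cap L^2_\tc$. We assume the following
condition throughout.

\begin{Def} {\em The} {\bf hyperbolicity condition} {\em holds if for every compact
interval~$I$ there is~$C(I)>0$ such that~$\|\psi\|_t^2 \leq C(I)^2\, E_\psi(t)$ for
all~$t \in I$ and~$\psi \in V$.}
\end{Def} \noindent
Hence there is a positive, locally bounded step function~$C(t)$ with
\begin{equation} \label{hyp}
\|\psi\|_t \leq C(t)\, \sqrt{E_\psi(t)} \qquad
\text{for all~$t \in \R$ and~$\psi \in V$} \:.
\end{equation}
When working on one compact interval~$I$, we take~$C(t)=C(I)$ on~$I$.

\section{Solving the Cauchy Problem} \label{seccauchy}
\subsection{The Energy Estimate}
For~$b \leq \infty$ we set~$V^b := \{ \phi \in V_0 \:|\: \eta_b\, \phi = \phi \}$,
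so that~$V^\infty = V_0$.

\begin{Lemma} {\bf (energy estimate)} \label{lemmaenergy}
For~$\psi \in V$ and~$s<t$,
\begin{equation} \label{ees}
\Big| \sqrt{E_\psi(t)} - \sqrt{E_\psi(s)} \,\Big|
\leq 2 \int_s^t C(\tau)\, \|Q\psi\|_\tau\: d\tau \:.
\end{equation}
For~$\phi \in V^b$ and~$t<b \leq \infty$,
\begin{equation} \label{eestest}
\|\phi\|_t \leq 2\, C(t) \int_t^b C(s)\, \|Q\phi\|_s\: ds \:.
\end{equation}
\end{Lemma}
\begin{proof}
Since~$\eta_{[s,t]} \psi \in L^2_\tc$, the symmetry of~$Q$ and~\eqref{osi} give
\begin{equation} \label{enid}
E_\psi(t) - E_\psi(s) = 4 \im \kr{\eta_{[s,t]} \psi}{Q\psi}
= 4 \im \int_s^t d\tau \int_M \spin{\psi}{Q\psi}\, \theta_\tau\: d\rho \:.
\end{equation}
Thus~$E_\psi$ is locally absolutely continuous, and by the Schwarz inequality
and~\eqref{hyp},
\[ |E_\psi'(\tau)| \leq 4\, C(\tau)\, \sqrt{E_\psi(\tau)}\; \|Q\psi\|_\tau
\qquad \text{almost everywhere} \:. \]
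Integrating the derivative of~$\sqrt{E_\psi+\varepsilon}$ and
letting~$\varepsilon \searrow 0$ proves~\eqref{ees}.

For~$\phi \in V_0$ we have likewise~$E_\phi(\tau) = 4 \im \kr{\eta_\tau \phi}{Q\phi}$.
As~$\kr{\phi}{Q\phi}$ is real, this vanishes whenever~$\eta_\tau \phi = \phi$.
For~$\phi \in V^b$, this is the case for all~$\tau \geq b$ if~$b<\infty$, and for all
large~$\tau$ if~$b=\infty$. Now~\eqref{eestest} follows from~\eqref{ees}
and~\eqref{hyp}.
\end{proof}

\subsection{Existence and Uniqueness of Solutions}
\begin{Def} {\em Let~$I=[a,b]$, or~$I=[a,\infty)$ and~$b=\infty$.
Given~$w \in L^2_{\mathrm{loc}}(I)$, we call~$\psi \in L^2_{\mathrm{loc}}(I)$ a}
{\bf weak solution with zero initial data} {\em if
\begin{equation} \label{weak}
\kr{Q\phi}{\psi}_I = \kr{\phi}{w}_I \qquad \text{for all~$\phi \in V^b$} \:.
\end{equation}
Given~$w \in \Lloc$, we call~$\psi \in \Lloc$ a} {\bf global weak solution} {\em if
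\begin{equation} \label{global}
\kr{Q\phi}{\psi} = \kr{\phi}{w} \qquad \text{for all~$\phi \in V_0$} \:.
\end{equation}}
\end{Def} \noindent
In~\cite{FKO} the test functions in~\eqref{weak} are also required to have zero
energy from time~$b$ on. We just saw that this is automatic. Nonzero initial data,
given by~$\psi_0 \in V$, are treated by solving for~$\psi-\psi_0$ with
inhomogeneity~$w-Q\psi_0$.

\begin{Thm} {\bf (existence and uniqueness)} \label{thmmain}
Let~$I=[a,b]$ or~$I=[a,\infty)$.
\begin{itemize}[leftmargin=2.5em]
\item[\rm (i)] If~$\psi, \psi' \in V$ satisfy~$Q\psi = Q\psi'$ on~$L_I$
and~$E_{\psi-\psi'}(a)=0$, then~$\psi=\psi'$ almost everywhere on~$L_I$.
The condition at time~$a$ holds in particular if~$E_\psi(a)=E_{\psi'}(a)=0$.
\item[\rm (ii)] For every~$w \in L^2_{\mathrm{loc}}(I)$ there is a weak
solution~$\psi \in L^2_{\mathrm{loc}}(I)$ with zero initial data. If~$I$ is compact,
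it satisfies
\[ \|\psi\|_{L^2(I)} \leq \sqrt{2}\; C(I)^2\, (b-a)\: \|w\|_{L^2(I)} \:. \]
\item[\rm (iii)] For every~$w \in L^2_\pc$ there is a global weak solution
in~$L^2_\pc$. If~$\eta_a w=0$, it can be chosen to vanish on~$\{\eta_a=1\}$.
\end{itemize}
\end{Thm}
\begin{proof}
(i) By~\eqref{ees}, the energy of~$\psi-\psi'$ vanishes on~$I$. Hence~\eqref{hyp}
gives~$\|\psi-\psi'\|_t=0$ for all~$t \in I$. The last assertion holds
because~$\psi \mapsto \sqrt{E_\psi(a)}$ is a seminorm on~$V$.

(ii) The function
\[ W(s) := 2\, C(s) \int_a^s C(t)\, \|w\|_t\: dt \]
is locally bounded on~$I$. For~$\phi \in V^b$, the estimate~\eqref{eestest} and
Tonelli's theorem give
\begin{equation} \label{key}
\big| \kr{w}{\phi}_I \big| \leq \int_I \|w\|_t\, \|\phi\|_t\: dt
\leq \int_I W(s)\, \|Q\phi\|_s\: ds \:.
\end{equation}
Choose~$\lambda(s):=1$ if~$b<\infty$ and~$\lambda(s) := (1+s^2)(1+W(s)^2)$
if~$b=\infty$, and set
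\[ K^2 := \int_I \frac{W(s)^2}{\lambda(s)}\: ds < \infty \:, \qquad
\Lambda(x) := \int_I \lambda(s)\, \theta_s(x)\: ds \:. \]
Since~$\lambda$ is locally bounded, \eqref{strip} shows that
\begin{equation} \label{weight}
\text{on every time strip, } \Lambda \leq c\, \eta_I \text{ for some constant~$c$} \:.
\end{equation}
In particular, $QV^b$ is a subspace of~$L^2(\Lambda\, d\rho)$. Applying the Schwarz
inequality in~\eqref{key},
\[ \big| \kr{w}{\phi}_I \big|
\leq K\, \Big( \int_I \lambda(s)\, \|Q\phi\|_s^2\: ds \Big)^{\frac{1}{2}}
= K\, \|Q\phi\|_{L^2(\Lambda d\rho)} \:. \]
Therefore~$Q\phi \mapsto \kr{w}{\phi}_I$ is a well-defined linear functional of norm
at most~$K$ on this subspace. By the Fr\'echet-Riesz theorem there is a unique~$v$ in
the closure of~$QV^b$ with
\[ \int_M \scal{v}{Q\phi}\, \Lambda\: d\rho = \kr{w}{\phi}_I \quad
\text{for all~$\phi \in V^b$} \:, \qquad \text{and} \qquad
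\|v\|_{L^2(\Lambda d\rho)} \leq K \:. \]
Set~$\psi := (\Lambda/\eta_I)\, \E v$ on~$L_I$ and~$\psi:=0$ elsewhere. Then the
complex conjugate of the last equation is~\eqref{weak}. By~\eqref{weight}, on every
time strip
\begin{equation} \label{local}
\eta_I\, |\psi|^2 \leq c\, \Lambda\, |v|^2 \:,
\end{equation}
so that~$\psi \in L^2_{\mathrm{loc}}(I)$. If~$I$ is compact, then~$\Lambda=\eta_I$
and~$\psi = \E v$. Moreover,
$W(s)^2 \leq 4\, C(I)^4\, (s-a)\, \|w\|_{L^2(I)}^2$, and integration gives the
stated bound.

(iii) Let~$\eta_a w=0$, and let~$\psi$ be the solution from~(ii) for~$I=[a,\infty)$.
As~$\eta_I w = w$, equation~\eqref{weak} says that~$\eta_I \psi$
satisfies~\eqref{global}. This wave function lies in~$\Lloc$ by~\eqref{local}.
It vanishes on~$\{\eta_a=1\}$ and is thus past compact by~\eqref{thick}.
\end{proof}

\begin{Remark} {\bf (finite propagation speed)} {\em
The statement on propagation in~\cite[Theorem~6.3]{FKO} is independent of the
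existence theory. For completeness we recall the argument given there.
Let~$\Omega \subset \Omega'$ be past sets with~$L:=\Omega' \setminus \Omega$
relatively compact, and let~$Q\psi=0$ on~$L$. The surface layer integrals
for~$\Omega'$ and~$\Omega$ differ by the Hermitian form
$B(u,u') = -2i\, (\kr{\chi_L u}{Qu'} - \kr{Qu}{\chi_L u'})$, so that~$B(\psi,\psi)=0$.
If a function~$\zeta$ localizes to~$\partial \Omega \cap \partial \Omega'$, then by
definition~$\zeta \psi$ is in the null space of~$B$.
Hence~$B((1-\zeta)\psi, (1-\zeta)\psi)=0$. Thus if~$(1-\zeta)\psi$ has norm zero
on~$\partial \Omega$, it has norm zero on~$\partial \Omega'$.
\hfill $\Diamond$}
\end{Remark}

\section{Green's Operators and the Exact Sequence} \label{secgreen}
\subsection{Retarded and Advanced Green's Operators}
Let
\[ N := \{ u \in \Lloc \:|\: \kr{\phi}{u}=0 \text{ for all } \phi \in V_0 \} \:, \]
and let~$N_\pc$, $N_\fc$ and~$N_\tc$ be its intersections with~$L^2_\pc$, $L^2_\fc$
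and~$L^2_\tc$. By the symmetry of~$Q$, equation~\eqref{global} means
that~$Q\psi - w \in N$. The next definition lists the properties established
in~\cite[Proposition~6.15, Lemmas~6.17 and~6.18]{FKO}, with the same sign convention.

\begin{Def} \label{defgreen} {\em A} {\bf retarded Green's operator} {\em is a linear
map~$s^\wedge : L^2_\pc \rightarrow L^2_\pc$ which vanishes on~$N_\pc$ and
satisfies~$Q s^\wedge w + w \in N_\pc$ for all~$w \in L^2_\pc$. An} {\bf advanced
Green's operator} {\em $s^\vee$ is defined in the same way with~$\fc$ in place
of~$\pc$.}
\end{Def}

\begin{Corollary*}
\end{Corollary*}
\begin{Prp} \label{prpgreen}
Retarded and advanced Green's operators exist.
\end{Prp}
\begin{proof}
By Theorem~\ref{thmmain}\,(iii), the map~$-Q : L^2_\pc \rightarrow L^2_\pc/N_\pc$ is
surjective. Compose the quotient map with a linear right inverse to
obtain~$s^\wedge$. The replacements~$\eta_t \rightarrow 1-\eta_{-t}$
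and~$Q \rightarrow -Q$ preserve all our assumptions and exchange past and future.
This gives~$s^\vee$.
\end{proof} \noindent
The right inverse involves a choice, reflecting that weak solutions are not unique,
and we do not claim that it is continuous. If shielding holds, there is the
distinguished choice made in~\cite{FKO} (see Appendix~\ref{appshield}).

\subsection{The Exact Sequence}
Fix any Green's operators~$s^\wedge$ and~$s^\vee$. The {\em causal fundamental
solution} is~$k := \frac{i}{2}\, (s^\vee - s^\wedge)$. With
\[ D^\wedge := \{ w \in L^2_\pc \:|\: s^\wedge w \in \Vsc \} \:, \qquad
D^\vee := \{ w \in L^2_\fc \:|\: s^\vee w \in \Vsc \} \:, \]
the spaces of~\cite[Section~6.5]{FKO} are
\begin{align*}
\W_0^{**} &:= \{ \psi \in V_0 \:|\: s^\wedge Q\psi = s^\vee Q\psi = -\psi \} \:, &
\W^*_\tc &:= (D^\wedge \cap D^\vee)/N_\tc \:, \\
\W_{\mathrm{E}} &:= s^\wedge D^\wedge + s^\vee D^\vee \:, &
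\W^*_{\mathrm{E}} &:= (D^\wedge + D^\vee)/(N_\pc + N_\fc) \:.
\end{align*}

\begin{Thm} {\bf (exact sequence)} \label{thmexact}
The maps~$Q$ and~$k$ induce an exact sequence
\[ 0 \longrightarrow \W_0^{**} \overset{Q}{\longrightarrow} \W^*_\tc
\overset{k}{\longrightarrow} \W_{\mathrm{E}} \overset{Q}{\longrightarrow}
\W^*_{\mathrm{E}} \longrightarrow 0 \:. \]
\end{Thm} \noindent
This is an instance of the following elementary fact.

\begin{Lemma} \label{lemmaalg}
Let~$q$ be a linear map which is injective on each of two subspaces~$P$ and~$F$, with
inverses~$\alpha : qP \rightarrow P$ and~$\beta : qF \rightarrow F$. Then
\[ 0 \longrightarrow P \cap F \overset{q}{\longrightarrow} qP \cap qF
\overset{\alpha-\beta}{\longrightarrow} P+F \overset{q}{\longrightarrow} qP+qF
\longrightarrow 0 \qquad \text{is exact} \:. \]
\end{Lemma}
\begin{proof}
Exactness at both ends is clear. Next, $\alpha y = \beta y$ holds if and only
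if~$y \in q(P \cap F)$. Finally, $q\,(\alpha-\beta)=0$, and if~$q(p+f)=0$
with~$p \in P$ and~$f \in F$, then~$y := qp = -qf$ satisfies~$(\alpha-\beta)\,y = p+f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexact}]
Write~$[w]$ for the class of~$w$ modulo~$N_\pc+N_\fc$, and set
\[ q\psi := [Q\psi] \:, \qquad P := s^\wedge D^\wedge \:, \qquad
F := s^\vee D^\vee \:. \]
For~$w \in D^\wedge$ we have~$q s^\wedge w = -[w]$, and~$[w]=0$
implies~$w \in N_\pc$ and thus~$s^\wedge w=0$. Hence~$q$ maps~$P$ bijectively
to~$[D^\wedge]$, with inverse~$\alpha = -s^\wedge$. Similarly, $qF=[D^\vee]$
and~$\beta=-s^\vee$. Thus~$\alpha-\beta = -2i\, k$, and it remains to identify the
spaces in Lemma~\ref{lemmaalg}.

By definition, $P+F=\W_{\mathrm{E}}$ and~$qP+qF = \W^*_{\mathrm{E}}$. Next, $P$
consists of the past compact~$\psi \in \Vsc$ with~$s^\wedge Q\psi=-\psi$, and
similarly for~$F$. As~$\Vsc \cap L^2_\tc = V_0$, this gives~$P \cap F = \W_0^{**}$.
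Finally, suppose that~$w_1 \in D^\wedge$ and~$w_2 \in D^\vee$ have the same class.
Then~$w_1 - n_1 = w_2 - n_2$ with~$n_1 \in N_\pc \subset D^\wedge$
and~$n_2 \in N_\fc \subset D^\vee$, so this class has a representative
in~$D^\wedge \cap D^\vee$, which is unique up to~$N_\tc$.
Hence~$qP \cap qF = \W^*_\tc$.
\end{proof}

\appendix
\section{Comparison with the Shielded Construction} \label{appshield}
In~\cite{FKO} the retarded Green's operator is a limit of solutions in time strips.
We verify, along the lines of the argument given there, that this limit exists under
shielding and satisfies Definition~\ref{defgreen}. Theorem~\ref{thmexact} then
applies to it, and to its advanced counterpart.

For~$I=[a,b]$ let~$R_I$ be the closure of~$QV^b$ in~$L^2(I)$. The solution~$\psi_I$
constructed in Theorem~\ref{thmmain}\,(ii) is the unique weak solution
with~$\E \psi_I \in R_I$. It is therefore linear in~$w$ and coincides with the
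solution of~\cite[Theorem~6.13]{FKO}. {\em Shielding} means that for all~$t_0<t_1$
there are~$a<t_0$ and~$b>t_1$ such that, for all sufficiently large~$b'$ and~$-a'$,
\begin{equation} \label{shield}
\left. \begin{array}{l}
f \in R_{[a',b']} + (1-\eta_a)\, R_{[a,b']} \\[0.2em]
f \perp QV^b \text{ in } L^2([a',b'])
\end{array} \right\}
\quad \Longrightarrow \quad f=0 \text{ on } L_{[a',t_1]} \:.
\end{equation}
This is~\cite[Definition~6.14]{FKO} in the form in which it is applied. There the
orthogonality is written in the strip ending at~$b$, and the two versions are
identified in the proof of~\cite[Proposition~6.15]{FKO}. They agree if the test
functions satisfy~$\eta_b\, Q\phi = Q\phi$; a support condition of this kind is
imposed in~\cite[Section~3.2]{DFO}.

\begin{Prp}
Assume~\eqref{shield} and let~$w \in L^2_\pc$. Then on every time strip, $\psi_I$ is
independent of~$I$ once~$I$ is large enough. The
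map~$w \mapsto -\lim_{I \nearrow \R} \psi_I$ is a retarded Green's operator.
\end{Prp}
\begin{proof}
Take any~$t_0<t_1$ with~$\eta_{t_0} w=0$, choose~$a$ and~$b$ as in~\eqref{shield},
and let~$b'$ and~$-a'$ be large. For~$\phi \in V^b$, the relations~\eqref{thick}
and~\eqref{range} give
\begin{equation} \label{weights}
\eta_{[a,b']} = 1-\eta_a = (1-\eta_a)\, \eta_{[a',b']} \qquad
\text{wherever~$Q\phi \neq 0$} \:.
\end{equation}
Thus the closure of~$QV^b$ in~$L^2([a,b'])$, with its scalar product, does not depend
on~$b'$. Let~$h$ be the orthogonal projection of~$\E \psi_{[a,b']}$ onto this
closure. It is determined by
\[ \int_M \scal{Q\phi}{h}\, (1-\eta_a)\: d\rho = \kr{\phi}{w} \qquad
\text{for all~$\phi \in V^b$} \:, \]
so it does not depend on~$a'$ or~$b'$. By~\eqref{weak} and~\eqref{weights}, the wave
function~$f = \E \psi_{[a',b']} - (1-\eta_a)\, h$ satisfies the premise
of~\eqref{shield}. Hence
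\[ \psi_{[a',b']} = (1-\eta_a)\, \E h \qquad \text{on~$L_{[a',t_1]}$} \:. \]
This proves that the~$\psi_I$ stabilize, and that their limit vanishes
on~$\{\eta_a=1\}$ and so lies in~$L^2_\pc$. For~$\phi \in V_0$ and large~$I$, we
have~$\eta_I=1$ wherever~$\phi$ or~$Q\phi$ is nonzero, so that~\eqref{weak}
becomes~\eqref{global}. The limit is linear in~$w$ because each~$\psi_I$ is.
If~$w \in N_\pc$, the right side of~\eqref{weak} vanishes for large~$I$, and
thus~$\psi_I=0$.
\end{proof}

\end{document}
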